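\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Fractal Invariant Sets of Linear Parabolic Maps on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximal invariant set of discontinuous linear parabolic maps on the torus. Ashwin, Fu, Nishikawa and \.Zyczkowski asked whether this set can have zero area. We show that it can. In an explicit region of parameters with non-empty interior, the area vanishes exactly when the slope of the eigenvector is irrational. For every such slope the Hausdorff dimension of the set lies between $13/12$ and $5/3$. We also prove that these maps are sensitive to initial conditions along the eigenvector itself. In two further regions we compute the area exactly and find it positive for irrational slopes.
\end{abstract}

\section{Introduction}

A real matrix with determinant $1$, trace $2$ and non-zero off-diagonal entries has the form
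\begin{equation}
g=\begin{bmatrix} 1+A & A/\alpha\\ -A\alpha & 1-A\end{bmatrix}.
\end{equation}
It defines the {\sl parabolic map} $M(z)=gz \bmod 1$ of the torus, which we identify with the square $Q=[0,1)^2$. For most parameters the folded image of $Q$ overlaps itself and the images $M^n(Q)$ shrink. We are concerned with the {\sl maximal invariant set} and its area,
\begin{equation}
S=\bigcap_{n\ge0}M^n(Q),\qquad V=\mathrm{area}(S).
\end{equation}

\.Zyczkowski and Nishikawa \cite{ZN} proved that a generic parabolic map depends sensitively on initial conditions. Their numerical work indicated that $S$ is a fractal when $\alpha$ is irrational. They conjectured that $V>0$ for rational $\alpha$, that $V=0$ for irrational $\alpha$, and that $V$ is nowhere continuous in $\alpha$.

The later results known to us all establish positive area. Ashwin, Fu, Nishikawa and \.Zyczkowski \cite{AFNZ} proved that $V>0$ when $A$ and $\alpha$ are both rational. They also found $V=|A\alpha|$ for $0<A\le1$, $-1\le\alpha<0$, and for $A=1$, $0<\alpha\le1$, so the conjecture cannot hold for all parameters. They left open whether $V=0$, or $\dim_H S<2$, for any parameters at all. Fu and Ashwin \cite{FA} state that $V>0$ for every rational $\alpha$, and list the irrational case as unresolved.

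Here we answer both questions of \cite{AFNZ}. Put $\beta=-\alpha$ and $b=A/\alpha$, and consider the region
\begin{equation}
0<\beta\le\tfrac12,\qquad 1\le b\le\frac1{1-\beta}. \label{R}
\end{equation}
We prove that, throughout this region,
\[
V=0\ \text{ and }\ \frac{13}{12}\le\dim_H S\le\frac53\quad\text{for every irrational }\alpha,
\]
while $V>0$ for every rational $\alpha$. No Diophantine condition is needed.

On each line parallel to the eigenvector, $M$ is a piecewise translation \cite{ZN,AFNZ}. Such maps of an interval were introduced by Boshernitzan and Kornfeld \cite{BK}. They can have Cantor attractors \cite{BK,BT}, although for an open dense set of them the attractor is a finite union of intervals \cite{DSS}. These results do not apply to an irrational line, which is unbounded and carries infinitely many discontinuities. Our starting point is that such a line passes arbitrarily close to a segment of fixed points, and that each passage squeezes all orbits into a short interval. This resembles the pinching of quasiperiodically forced maps \cite{GOPY,Ke,Gl}, whose dimensions were studied in \cite{GJ}. Our one-dimensional maps, however, have slope one and do not contract, so the dimension estimates need different arguments.

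Section 2 describes the motion along the invariant lines. Sections 3 and 4 treat the area for rational and irrational $\alpha<0$. Section 5 gives the dimension bounds and the main result. In section 6 we compute the area in a region with $\alpha>0$, and section 7 deals with sensitivity and transport.

\section{Parabolic maps with a segment of fixed points}

We write $[t]$ and $\{t\}$ for the floor and the fractional part of $t$, and $\|t\|$ for the distance to the nearest integer. With $v=(1,-\alpha)$ and $z=(x,y)$,
\begin{equation}
gz=z+b(\alpha x+y)\,v. \label{shear}
\end{equation}
In this section the parameters lie in the region
\begin{equation}
0<\beta<1,\qquad 0<b\le \frac{1}{\max(\beta,1-\beta)}, \label{Rbig}
\end{equation}
which contains (\ref{R}). Note that $b\le2$.

Call $\theta=\{y-\beta x\}$ the {\sl height} of a point. The change of coordinates $(x,y)\mapsto(\theta,x)$ is a piecewise affine bijection of $Q$ which preserves area and dimension. The points of height zero form the segment $y=\beta x$, and they are fixed.

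Parametrize the line through $(0,\theta)$ by $\iota_\theta(P)=(\{P\},\{\theta+\beta P\})$, $P\in\mathbb R$. As in \cite{ZN}, equation (\ref{shear}) gives $M\circ\iota_\theta=\iota_\theta\circ T_\theta$, where
\begin{equation}
T_\theta(P)=P+b\bigl(\theta+\beta[P]-[\theta+\beta P]\bigr). \label{T}
\end{equation}
Every preimage of a point lies on the same line. Hence $\iota_\theta(P)\in S$ if and only if $P$ has arbitrarily long backward orbits under $T_\theta$.

We call $[k,k+1)$ the $k$-th {\sl cell} of the line. Its points have height $\theta_k=\{\theta+k\beta\}$. Since $T_\theta(x+k)=T_{\theta_k}(x)+k$, it suffices to describe cell $0$. Put $h=1-\theta$ and $\xi=h/\beta$. For $0\le x<1$,
\begin{equation}
T_\theta(x)=\begin{cases}x+b\theta,& x<\xi,\\ x-bh,& x\ge\xi.\end{cases} \label{cell}
\end{equation}
The second branch is present only when $\theta>1-\beta$. An {\sl exit point} of a cell is a point outside the cell which is the image of a point inside it.

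\medskip
{\bf Lemma 1.} {\sl Assume (\ref{Rbig}).

(a) $T_\theta$ maps $[0,1)$ into $[0,2)$. Thus an orbit never skips a cell and never returns to an earlier one.

(b) If $0<\theta\le1-\beta$, all points leave the cell in bounded time, and the exit points lie in $[1,1+b\theta)$. If $\theta>1-\beta$, the exit points lie in $[b\theta,b\theta+\xi)$.

(c) Let $\theta>1-\beta$. If $\xi+b\theta\le1$, the cell is a {\rm trap}: no point leaves it, all its points enter $J=[\xi-bh,\xi+b\theta)$ in bounded time, and $T_\theta(J)=J$. If $\xi+b\theta>1$ and $\theta$ is irrational, all points leave in bounded time.

(d) If (\ref{R}) holds and $\theta\ne0$, an orbit has at most $3/\|\theta\|$ iterates in the cell.}

\medskip
{\bf Proof.} Since $b\beta\le1$, we have $bh\le\xi$, so the second branch maps into $[0,1)$. Points can therefore leave only by the first branch, which gives (b). If $\theta\le1-\beta$, then $1+b\theta\le2$. If $0<h<\beta$, the first branch takes values below $h/\beta+b(1-h)$. This expression is affine in $h$ and is at most $2$ at both $h=0$ and $h=\beta$. This proves (a).

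For (c), regard (\ref{cell}) as a map of the whole real line. It brings $[0,1)$ into $J$ in bounded time. On $J$, which has length $b$, it is the rotation by $b\theta$ modulo $b$. If $\xi+b\theta\le1$, the cell is mapped into itself. Otherwise $J\cap[1,\infty)$ is an interval of positive length, and every orbit of an irrational rotation reaches it within a common time.

Part (d) is clear for $\theta\le1-\beta$, where the number of iterates is at most $1+1/\theta$. If $\theta>1-\beta$, then $b\theta>1/2$, so at most two consecutive iterates lie in $[0,\xi)$. An orbit which reaches $[\xi,1)$ has at most $1+1/h$ consecutive iterates there and then falls into $[\xi-bh,\xi)$. Its next position is at least
\[
\xi+b(1-2h)\ge 2h+(1-2h)=1,
\]
because $\beta\le1/2$ and $b\ge1$. The total is at most $4+1/h\le3/h=3/\|\theta\|$. $\Box$

\section{Rational parabolic maps}

In the region (\ref{R}), the positivity stated in \cite{FA} has a short direct proof, which we include for completeness.

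\medskip
{\bf Proposition 1.} {\sl If (\ref{R}) holds and $\beta=r/s$ in lowest terms, then $S$ contains a triangle. In particular $V>0$.}

\medskip
{\bf Proof.} On the line $\theta=0$ the cells $1,\dots,s-1$ have non-zero heights. By Lemma 1, the orbit $P_t=T_0^t(1)$ reaches cell $s$ at some time $n$. The floor function is continuous from the right. So (\ref{T}) shows that there is $\delta_0>0$ such that
\[
T_\delta^t(1+u)=P_t+u+tb\delta\qquad(0<\delta<\delta_0,\ \ 0\le u<b\delta,\ \ 0\le t\le n),
\]
with this point in the same cell as $P_t$.

Thus $I_\delta=[1,1+b\delta)$ is carried rigidly into cell $s$, which has height $\delta$. There its points advance in steps of $b\delta$, so they exit onto the whole of $[s+1,s+1+b\delta)=I_\delta+s$. Since $\iota_\delta$ has period $s$, every point of $\iota_\delta(I_\delta)$ is a later iterate of a point of the same set. Hence $\iota_\delta(I_\delta)\subset S$. For small $\delta$ these segments fill a triangle. $\Box$

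\section{Irrational parabolic maps}

For irrational slopes the area can be found in the whole of the larger region.

\medskip
{\bf Proposition 2.} {\sl If (\ref{Rbig}) holds and $\beta$ is irrational, then}
\begin{equation}
V=\frac{b\beta(1-b)}{1-b\beta}\quad\text{for } b<1,\qquad\qquad V=0\quad\text{for } b\ge1. \label{area}
\end{equation}

{\bf Proof.} The condition for a trap reads $h(1/\beta-b)\le1-b$. For $b\ge1$ it never holds. For $b<1$ it means
\[
0<h\le h_0=\frac{\beta(1-b)}{1-b\beta},
\]
and $h_0<\beta$. For almost every $\theta$ all the heights $\theta_k$ are irrational. Fix such a $\theta$ and let $S_\theta=\{x\in[0,1):\iota_\theta(x)\in S\}$. By Lemma 1, each cell which is not a trap is crossed in bounded time. Moreover, the heights $\theta_{-k}$, $k\ge1$, are dense in $[0,1]$.

Let $b\ge1$, and take $k\ge1$ with $\theta_{-k}\le1-\beta$. A sufficiently long backward orbit of a point of $S_\theta$ contains an exit point of cell $-k$. These exit points lie in an interval of length $b\theta_{-k}$. The map sending them to their first iterates in cell $0$ is a piecewise translation, so it does not increase Lebesgue measure. If $\tau$ bounds the number of iterates in cell $0$, it follows that
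\[
|S_\theta|\le\tau\, b\,\theta_{-k}.
\]
Here $\tau$ does not depend on $k$, and $\theta_{-k}$ can be arbitrarily small. Hence $|S_\theta|=0$, and $V=0$ by Fubini's theorem.

Let $b<1$, and let cell $-k$ be the nearest trap to the left of cell $0$. Nothing leaves that trap. So backward orbits from cell $0$ stay in the cells $-k+1,\dots,0$, and spend a bounded time outside cell $0$. Thus $S_\theta$ is empty unless cell $0$ is a trap, in which case $S_\theta=J$. Therefore $V=bh_0$. $\Box$

\medskip
{\bf Remark 1.} Exchanging $x$ and $y$ replaces $(A,\alpha)$ by $(-A,1/\alpha)$, so each of our results has a counterpart with $|\alpha|>1$. The appendix of \cite{AFNZ} mentions, without proof, the value $V=|A\alpha|/2$ for $0<A\le1$, $-2/(1+A)\le\alpha<-1$. The expression in (\ref{area}) takes this value at the left endpoint only. Inside that range $h_0>1/2$, so the traps alone have a larger area.

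\section{Dimension of the invariant set}

In this section we assume (\ref{R}) and use the coordinates $(\theta,x)$. The letter $C$, and the constants implied by $O(\cdot)$, depend only on a lower bound for $\beta$. When $1/\varepsilon$ is an integer, we divide $Q$ into {\sl strips} $i\varepsilon\le\theta<(i+1)\varepsilon$, and each strip into {\sl squares} of side $\varepsilon$.

For the upper bound we repeat the argument of Proposition 2 for all heights in a strip at once.

\medskip
{\bf Proposition 3.} {\sl Let $|\beta-r/s|\le s^{-2}$, with $r,s$ coprime and $s\ge2$. For $\varepsilon\le1/s$, the number of squares meeting $S$ satisfies}
\begin{equation}
\mathcal N(\varepsilon)\le C\left(\frac{\log s}{s\,\varepsilon^2}+\frac{s^2\log^3 s}{\varepsilon}\right). \label{cover}
\end{equation}

{\bf Proof.} We may suppose $s>3/\beta$, since otherwise the trivial bound $\varepsilon^{-2}$ suffices. Consider the strip over $I=[\theta,\theta+\varepsilon)$. The strips with $\|\theta\|\le2/s$ contain at most $C/(s\varepsilon^2)$ squares in all, so assume $\|\theta\|>2/s$.

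Modulo $1$, the numbers $\theta-j\beta$, $0\le j<s$, are within $1/s$ of the equally spaced numbers $\theta-jr/s$. Hence there is a least $k$, with $1\le k<s$, such that $\|\theta-k\beta\|\le2/s$. Also, an arc of length $1/s$ contains at most four of these numbers. Putting $\tau_j=[\,6/\|\theta-j\beta\|\,]$, we get
\[
m=\sum_{j=0}^{k-1}\tau_j\le Cs\log s .
\]

Let $\theta'\in I$. For $0\le j<k$ we have $\|\theta'-j\beta\|\ge\|\theta-j\beta\|/2$. By Lemma 1(d), an orbit of $T_{\theta'}$ has at most $\tau_j$ iterates in cell $-j$. So every point of $S$ at height $\theta'$ descends from an exit point of cell $-k$. The height of that cell is within $3/s$ of $0$ or $1$. By Lemma 1(b), its exit points, measured from its left end, lie in
\[
[1,\,1+3b/s]\ \cup\ [\,b-3b/s,\ b+3/(\beta s)\,].
\]
These two intervals do not depend on $\theta'$, and their total length is at most $C/s$.

We follow them through the cells $-k+1,\dots,0$. In cell $-j$ we make $\tau_j$ steps, keeping at rest the points which have already left that cell. Suppose that before a step the positions, for all $\theta'\in I$ together, are covered by $\nu$ disjoint intervals. As $\theta'$ varies, the discontinuity $\xi$ of the current cell sweeps an interval of length $\varepsilon/\beta$. Remove this interval from the cover, and cut the rest at the right end of the cell. This leaves at most $\nu+2$ intervals. Each of them moves rigidly, by an amount which varies with $\theta'$ by at most $b\varepsilon$. The removed points inside the cell have their images in two more intervals, one for each branch, of length at most $\varepsilon/\beta+b\varepsilon$. Any removed points outside the cell stay in one interval of length at most $\varepsilon/\beta$.

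Thus a step adds at most $5$ intervals and at most $C(\nu+1)\varepsilon$ to the total length. Merging overlapping intervals increases neither quantity. At every stage, therefore, we have at most $2+5m$ intervals, of total length at most $C(1/s+m^2\varepsilon)$. They meet at most $C\bigl(1/(s\varepsilon)+m^2\bigr)$ squares of the strip.

The part of $S$ in the strip is covered by the $\tau_0$ stages belonging to cell $0$. The sum of $\tau_0$ over the strips under consideration is at most $C\varepsilon^{-1}\log s$. Multiplying the two bounds gives (\ref{cover}). $\Box$

\medskip
The lower bound comes from the shear, which prevents a thin set from overlapping its own images too much. To use this we need to know that most small squares break into few pieces over a long time.

For a point $(\theta,x)$ put $P_t=T_\theta^t(x)$, $X_t=[P_t]$ and $Y_t=[\theta+\beta P_t]$. Call $(X_t,Y_t)_{0\le t\le n}$ its {\sl itinerary} of length $n$. We have $X_0=0$, $X_{t+1}-X_t\in\{0,1\}$ and $|Y_t-\beta X_t|\le2$. By (\ref{T}),
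\begin{equation}
P_{t+j}-P_t=b(j\theta+\beta U-W),\qquad U=\sum_{i=t}^{t+j-1}X_i,\quad W=\sum_{i=t}^{t+j-1}Y_i. \label{sum}
\end{equation}
In particular, on points with a common itinerary of length $n\ge j$, the map $M^j$ has the form
\begin{equation}
(\theta,x)\mapsto(\{\theta+c_1\},\ x+bj\theta+c_2), \label{affine}
\end{equation}
where $c_1$ and $c_2$ are constants.

\medskip
{\bf Lemma 2.} {\sl Let $n\ge1$. Outside at most $Cn^6$ strips, the points of each square have at most $C$ different itineraries of length $n$.}

\medskip
{\bf Proof.} Call a time $t\le n$ {\sl critical} for a point if $P_t$ or $\theta+\beta P_t$ is within $3n\varepsilon$ of an integer. Suppose two points of one square have the same itinerary before time $t$. By (\ref{sum}), their values of $P_t$ differ by at most $3n\varepsilon$, and so do their values of $\theta+\beta P_t$. So the first time at which their itineraries differ is critical for both.

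Let $j_0=\lceil2/\beta\rceil$. Call a strip {\sl bad} if one of its points has two critical times $t$ and $t+j$ with $j\ge j_0$. Take a square in a strip which is not bad. Let $t_0$ be the first time at which its itineraries do not all agree, if there is one. Then $t_0$ is critical for every point of the square, so none of them has a critical time in $[t_0+j_0,n]$. The itinerary is therefore determined by its entries at the times $t_0,\dots,t_0+j_0-1$. This leaves at most $10^{j_0}$ possibilities.

It remains to count the bad strips. At a critical time,
\[
P_t=Z+O(n\varepsilon)\quad\text{or}\quad P_t=(Z-\theta)/\beta+O(n\varepsilon),
\]
with an integer $Z=O(n)$. The same holds at time $t+j$ with an integer $Z'$. Substitution in (\ref{sum}) gives
\[
(bj+\kappa/\beta)\,\theta=c+O(n\varepsilon),\qquad \kappa\in\{-1,0,1\}.
\]
The numbers $\kappa$ and $c$ are determined by $U,W,Z,Z'$ and by the alternative chosen at each of the two times. For $j\ge j_0$ the coefficient of $\theta$ is at least $j/2$, so one such relation confines $\theta$ to $O(n/j)$ strips.

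For given $j$ there are $O(jn)$ values of $U$, then $O(n)$ values of $W$, and $O(n^2)$ pairs $Z,Z'$. Each $j\le n$ thus contributes $O(n^5)$ bad strips. $\Box$

\medskip
{\bf Proposition 4.} {\sl If (\ref{R}) holds, then $\dim_H S\ge13/12$.}

\medskip
{\bf Proof.} {\it Step 1: the frequency of visits.} Let $H$ be the band $1/4\le\theta<3/4$. For almost every $\theta$ no height $\theta_k$ vanishes, and the orbit $P_t=T^t_\theta(0)$ passes through all the cells $k\ge0$. For a finite union of polygons $E\subset H$, define the mean number of visits per cell,
\[
\lambda(E)=\limsup_{N\to\infty}\frac1N\int_0^1\#\{t\ge0:\ P_t<N,\ \iota_\theta(P_t)\in E\}\,d\theta .
\]
The function $\lambda$ is monotone and finitely subadditive. It has three further properties.

(i) If the heights of the points of $E$ form a set of measure $\ell$, then $\lambda(E)\le12\ell$. Indeed, each $\theta_k$ is uniformly distributed, and a cell with height in $[1/4,3/4)$ holds at most $12$ iterates.

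(ii) $\lambda(H\cap M^p(Q))\ge1/2$ for every $p$. Indeed, each cell holds at least one iterate, and all iterates with $t\ge p$ belong to $M^p(Q)$.

(iii) Let $m\ge1$ and $R\ge2$ be integers, and put $n=Rm$. If $E\cap M^{-im}(E)=\emptyset$ for $0<i<R$, then $\lambda(E)\le C(\log n)/R$.

To prove (iii), consider the times $t+im$, where $t$ is a counted visit to $E$ and $0\le i<R$. They are all distinct, and each comes fewer than $n$ steps after a visit to $H$. So a cell outside $H$, of height $\theta_k$, accounts for at most $\min(n,3/\|\theta_k\|)$ of them. A cell inside $H$ accounts for at most $12$. At most $n$ of them occur once the orbit has reached cell $N$. Hence
\[
R\,\lambda(E)\le12+\int_0^1\min(n,3/\|\theta\|)\,d\theta\le C\log n .
\]

{\it Step 2: thin sets are rarely visited.} Fix $1<d<13/12$ and put $\eta=(13/6-2d)/5>0$. Let $\varepsilon=2^{-k}$ with $k\ge2$, and let $G\subset H$ be a union of at most $16\varepsilon^{-d}$ squares. We claim that
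\begin{equation}
\lambda(G)\le C\varepsilon^\eta\log(1/\varepsilon). \label{thin}
\end{equation}
Set
\[
R=\lceil\varepsilon^{-\eta}\rceil,\qquad m=\lceil\varepsilon^{-1/6+2\eta}\rceil,\qquad n=Rm,\qquad K=\varepsilon^{1-d-\eta}.
\]
Remove from $G$ the strips excluded in Lemma 2, and the strips containing more than $K$ squares of $G$. Call the remainder $G_1$. By (i),
\[
\lambda(G\setminus G_1)\le C(n^6\varepsilon+\varepsilon^{1-d}/K)\le C\varepsilon^\eta .
\]

Let $1\le j\le n$. Fix one of the at most $K/\varepsilon$ squares of $G_1$, and one of its at most $C$ itineraries. By (\ref{affine}), the image of this piece under $M^j$ meets at most two strips, hence at most $2K$ squares of $G_1$. For a point of the piece to land in a given square, $bj\theta$ must lie in an interval of length $2\varepsilon$. Property (i) now gives
\[
\lambda\bigl(G_1\cap M^{-j}(G_1)\bigr)\le C\cdot\frac K\varepsilon\cdot K\cdot\frac{\varepsilon}{j}=\frac{CK^2}{j}.
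\]
Remove these sets from $G_1$ for $j=m,2m,\dots,(R-1)m$. Their total contribution is at most $C(K^2/m)\log R$, and
\[
K^2/m\le\varepsilon^{13/6-2d-4\eta}=\varepsilon^\eta .
\]
What is left satisfies the hypothesis of (iii), and contributes at most $C\varepsilon^\eta\log n$. This proves (\ref{thin}).

{\it Step 3: covers.} Suppose that $\dim_H S<d$. Let $\Sigma_p$ be the closure of $H\cap M^p(Q)$ in the plane, and let $\Sigma=\bigcap_p\Sigma_p$. Each $M^p(Q)$ is a finite union of polygons. So $\Sigma$ is contained in the union of $S$ and countably many segments, and $\dim_H\Sigma<d$.

For any $k_0\ge2$, the compact set $\Sigma$ therefore has a finite cover by open discs with diameters $\delta_i<2^{-k_0}$ and $\sum\delta_i^d\le1$. The compact sets $\Sigma_p$ decrease, so these discs cover some $\Sigma_p$. Replace each disc by the at most four squares which meet it, of side $\varepsilon=2^{-k}$ with $\delta_i\le\varepsilon<2\delta_i$. Keep only the squares in $H$. For each $k\ge k_0$ this gives at most $16\varepsilon^{-d}$ squares. By (ii) and (\ref{thin}),
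\[
\frac12\le\lambda(H\cap M^p(Q))\le C\sum_{k\ge k_0}k\,2^{-\eta k}.
\]
This is false for large $k_0$. Hence $\dim_H S\ge d$ for every $d<13/12$. $\Box$

\medskip
We can now state our main result.

\medskip
{\bf Theorem.} {\sl Let the parameters lie in the region (\ref{R}).

(a) If $\alpha$ is irrational, then $V=0$ and $13/12\le\dim_H S\le5/3$.

(b) If $\alpha$ is rational with denominator $s$, then $0<V\le C(\log s)/s$.

(c) As a function on this region, $V$ is continuous exactly at the points with irrational $\alpha$.}

\medskip
{\bf Proof.} An irrational $\beta$ has infinitely many approximations $r/s$ as in Proposition 3. Taking $\varepsilon=s^{-3}$ gives $\mathcal N(s^{-3})\le Cs^5\log^3s$. So the lower box dimension of $S$, and with it the Hausdorff dimension, is at most $5/3$. Together with Proposition 4 this proves (a).

For (b), use Proposition 1, and let $\varepsilon\to0$ in $V\le\varepsilon^2\mathcal N(\varepsilon)$. Part (c) follows, because irrational slopes are dense and rationals converging to an irrational number have denominators tending to infinity. $\Box$

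\medskip
{\bf Remark 2.} Let $\gamma=(\sqrt5-1)/2$. Part (a) applies to $A=\alpha=-\gamma^2$, which differs from an example of \cite{ZN} only by the signs of the parameters. It also applies to $A=-1/2$, $\alpha=-\gamma^2$. Thus zero area does not require both parameters to be irrational, contrary to a remark in section 3.4 of \cite{AFNZ}. In these two examples consecutive continued fraction denominators have bounded ratios, so the upper box dimension is at most $5/3$ as well.

\section{Irrational maps with positive $\alpha$}

The numerical evidence of \cite{ZN} concerned the quadrant $A>0$, $\alpha>0$. There the irrational maps of positive area found in \cite{AFNZ} all lie on the line $A=1$. We show that such maps occur for every irrational $\alpha$ in a two-dimensional region.

\medskip
{\bf Proposition 5.} {\sl Let $0<\alpha<1$ and $1\le A\le2/(1+\alpha)$. Then $V=A\alpha$. With normalized area as the measure, the restriction of $M$ to $S$ is isomorphic to the skew shift
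\begin{equation}
(u_1,u_2)\mapsto\Bigl(u_1+\frac1\alpha,\ u_2+u_1-\frac1{A\alpha}\Bigr)\bmod1. \label{skew}
\end{equation}
In particular it is ergodic for irrational $\alpha$.}

\medskip
{\bf Proof.} Discard the null set of points whose orbits meet $x=0$. For the other points, the second coordinate of $gz$, namely $-A\alpha x-(A-1)y$, lies in $(-1,0)$. So $M(z)$ differs from $gz+e_2$ by an integer multiple of $e_1$, where $e_1,e_2$ is the standard basis.

Since $ge_1=e_1+Av$ and $gv=v$, the matrix $g$ preserves the lattice $\Lambda=\mathbb Ze_1+\mathbb ZAv$. The torus $\mathbb R^2/\Lambda$ has area $A\alpha<1$ and fundamental domain $[0,1)\times[0,A\alpha)$, so the projection $\pi:Q\to\mathbb R^2/\Lambda$ is onto. It carries $M$ to the area-preserving bijection $z\mapsto gz+e_2$, which is (\ref{skew}) in the coordinates $z=u_1e_1+u_2Av$. Hence $\pi(M^n(Q))$ has full measure for all $n$, and $V\ge A\alpha$. It remains to show that $\pi$ is injective on $S$ outside a null set.

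Two points of $Q$ with the same projection have the form $z$ and $z+mAv-ke_1$, where $m\in\mathbb Z$ and $k=[x+mA]$. Applying $M$ to both replaces $m$ by $m-k$. As $1\le A<2$, the integer $k$ lies between $m$ and $2m$, so $|m|$ never increases. It keeps a non-zero value only when $k=2m$, and then $m$ changes sign. With $w=2-A>0$, the equality $k=2m$ forces $x\ge w$ if $m>0$, and $x<1-w$ if $m<0$. So either the two orbits merge, or some iterate of $z$ belongs to
\[
E=\{z:\ x_t\ge w\text{ for all even }t,\ \ x_t<1-w\text{ for all odd }t\}.
\]
Here $x_t$ is the first coordinate of $M^t(z)$.

We claim that $E$ is null. Otherwise, by the theorems of Fubini and Lebesgue, $E$ has density close to $1$ in some vertical segment of length $\ell\le1/b$. We can then choose finitely many points of $E$ on this segment, with consecutive distances below $w\ell/3$ and with the extreme points at least $\ell/2$ apart. Put $n=\lceil2/(b\ell)\rceil\le3/(b\ell)$.

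Suppose the chosen points have received the same integer translations before time $t\le n$. Before reduction modulo $1$, their first coordinates at time $t$ differ by $tb$ times their initial distances. So consecutive ones differ by less than $w$. They all avoid an interval of length $w$ adjacent to each integer, and therefore have the same integer part. By induction this holds up to $t=n$. But at that time the extreme ones differ by at least $nb\ell/2\ge1$, a contradiction.

Finally, $M(S)=S$ because $M$ is finite-to-one. The map $M^n$ consists of finitely many injective area-preserving pieces and sends $S$ onto itself, so it is injective on $S$ outside a null set. Thus, outside a null set, distinct points of $S$ never merge and never reach $E$. They must have distinct projections. The ergodicity of (\ref{skew}) for irrational $\alpha$ is classical \cite{CFS}. $\Box$

\medskip
{\bf Remark 3.} For $A=3/2$ and $\alpha=1/3,\ 1/5$ we obtain $V=0.5$ and $0.3$. Table 1 of \cite{AFNZ} lists the numerical estimates $0.505$ and $0.303$.

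\section{Sensitivity and transport}

The proof of sensitive dependence in \cite{ZN} uses the shear between neighbouring lines. It was suggested there that irrational maps are also sensitive within a single line. In the region (\ref{R}) this stronger property does hold.

\medskip
{\bf Proposition 6.} {\sl Let (\ref{R}) hold with $\alpha$ irrational. There is $\Delta>0$ such that every segment parallel to $v$, except possibly those on the line through the origin, has an iterate of diameter at least $\Delta$ on the torus.}

\medskip
{\bf Proof.} On such a line no height vanishes. So $T_\theta$ jumps by $b\beta$ at each end of a cell, and by $-b$ at its other discontinuities.

Suppose that no iterate of an open interval $I$ contains a discontinuity. Then $I$ moves rigidly through all later cells. It eventually enters one with $\theta_k\le1-\beta$ and $b\theta_k<|I|$. There consecutive images overlap, so one of them contains the right end of the cell, a contradiction.

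Hence some iterate contains a discontinuity. At the next step its two sides are displaced relative to each other by $b\beta v$ or $-bv$. Neither vector lies in $\mathbb Z^2$, since $\alpha$ is irrational. Take for $\Delta$ the smaller of their distances to $\mathbb Z^2$. $\Box$

\medskip
The cells of small height, which make the area vanish, also govern the time averages.

\medskip
{\bf Proposition 7.} {\sl Let (\ref{R}) hold with $\alpha$ irrational and $b(1-\beta)<1$. Then $P_n/n\to0$ for every orbit, and every invariant probability measure of $M$ is carried by the segment of fixed points $y=\beta x$.}

\medskip
{\bf Proof.} An orbit which reaches height zero stays fixed. Any other orbit crosses all later cells. A cell of height $0<\theta_k<\beta$ follows a cell with $h=\beta-\theta_k$. By Lemma 1(b), it is entered at a position
\[
x<b(1-\beta)+(b-1/\beta)\theta_k\le b(1-\beta).
\]
Crossing it therefore takes at least $c/\theta_k$ steps, where $c=(1-b(1-\beta))/b>0$.

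The heights are equidistributed and $1/\theta$ is not integrable. So the time needed to cross $N$ cells, divided by $N$, tends to infinity. This gives $P_n/n\to0$. By Lemma 1(d), at most $3N/\rho$ iterates in the first $N$ cells have $\|\theta\|\ge\rho$. Every orbit thus visits the set $\{\|\theta\|\ge\rho\}$ with frequency zero. By dominated convergence, an invariant probability measure gives this set no mass, for any $\rho>0$. $\Box$

\medskip
{\bf Remark 4.} Transport is quite different under the hypotheses of Proposition 5. Almost every orbit crosses exactly one horizontal side of the square per step. Its unfolded position along the line therefore satisfies $|P_n-P_0-n/\alpha|<1/\alpha$. The variance stays bounded, so the normal diffusion observed in \cite{ZN} is not shared by all irrational maps.

\section{Concluding remarks}

In the region (\ref{R}), the dichotomy between rational and irrational slopes conjectured in \cite{ZN} is true. The invariant set of every irrational map there has non-integer Hausdorff dimension. The statement on continuity needs a correction, since the area is continuous at the irrational slopes. Propositions 2 and 5 show that outside this region the outcome depends on the strength of the shear as well as on the arithmetic of $\alpha$.

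Two questions remain open. First, we have not found the exact dimension, and we have no reason to think that either bound is sharp. Second, our proof of zero area uses the segment of fixed points through the origin, which crosses the square only for $\alpha<0$. It does not decide whether $V$ vanishes for some $\alpha>0$, in particular for the map with $A=1/2$, $\alpha=\gamma$ studied numerically in \cite{ZN}.

\end{document}
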